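\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title{Jordan Decomposition of Interacting Unidirectional Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Jordan canonical form of a family of open chains with unidirectional hopping, nearest-neighbor interactions and any number of particle species, for all complex values of the couplings. The Jordan blocks are counted by a positive sum of products of $q$-numbers over labeled arc diagrams. The case of two species without interactions is the theorem of Kitahama, Yoshida, Toyota and Katsura on fermionic quadratic forms. Other cases give the Jordan forms of the interacting unidirectional Hatano--Nelson chain, of a non-quadratic Liouvillian, and of the multi-species totally asymmetric exclusion process on a segment.
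\end{abstract}

\section{Introduction}

Non-diagonalizable operators arise as effective Hamiltonians, as Liouvillians of open quantum systems, and as generators of Markov processes. Their spectrum does not determine the form of the time evolution, because a Jordan block of size $d$ with eigenvalue $E$ produces terms up to $t^{d-1}e^{Et}$. One therefore needs the sizes of all the blocks.

It is convenient to collect these sizes in a generating function, as in Ref.~\cite{ACS}. We use the symmetric $q$-numbers
\begin{equation}
[d]=\frac{q^d-q^{-d}}{q-q^{-1}},\qquad [d]!=[1]\cdots[d],\qquad \qb{f}{b}=\frac{[f]!}{[b]!\,[f-b]!}.
\end{equation}
The \emph{Jordan character} $\chi_E(K)$ of an operator $K$ is the sum of $[d]$ over its Jordan blocks with eigenvalue $E$, where $d$ is the size of the block. The number of blocks of size $d$ is the coefficient of $q^{d-1}$ minus that of $q^{d+1}$. For nilpotent $K_1$ and $K_2$, the Clebsch--Gordan rule gives
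\begin{equation}\label{eq:CG}
\chi_0(K_1\otimes1+1\otimes K_2)=\chi_0(K_1)\,\chi_0(K_2).
\end{equation}

Let us recall what is known for free fermions. Prosen \cite{Prosen} reduced the Jordan decomposition of a quadratic Liouvillian to that of the shift operator $\hat{\mathcal M}=\sum_{k=1}^{\ell-1}\hat b_{k+1}^\dagger\hat b_k$, and conjectured its structure. Kitahama, Yoshida, Toyota and Katsura \cite{KYTK} proved the conjecture by means of an $\mathfrak{sl}_2$-triple. In the sector of $m$ particles their result reads
\begin{equation}\label{eq:free}
\chi_0(\hat{\mathcal M})=\qb{\ell}{m}.
\end{equation}
This is a form of the hard Lefschetz theorem for the Grassmannian \cite{Stanley}. Higher-order exceptional points of other quadratic systems have since been analyzed \cite{XuYi,GSZ}. Products of $q$-binomial coefficients also appear in the hypereclectic spin chain \cite{ACS}, whose Hamiltonian is nilpotent.

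Now add an interaction and boundary fields:
\begin{equation}\label{eq:tV}
\hat K=\hat{\mathcal M}+V\sum_{k=1}^{\ell-1}\hat n_k\hat n_{k+1}+h_L\hat n_1+h_R\hat n_\ell,\qquad \hat n_k=\hat b_k^\dagger\hat b_k.
\end{equation}
The operator $\hat K$ is triangular in the Fock basis, so its eigenvalues are immediate, but its Jordan form is not. Take $\ell=4$, $m=2$ and $h_L=h_R=0$. At $V=0$ the blocks have sizes $5$ and $1$. For $V\neq0$, the states $\ket{1100}$, $\ket{0110}$, $\ket{0011}$ have energy $V$, and no single hop connects them. They nevertheless give one block of size $3$, through intermediate states of energy $0$. In longer chains, such processes of all orders have to be controlled.

We solve this problem for a larger family. Consider $\ell$ particles on $\ell$ sites, one per site. Each particle $p$ has a species $s(p)\in\{1,\dots,r\}$ and two complex parameters $x_p,y_p$. There are $a_j\geq1$ particles of species $j$, and $r\geq2$. A \emph{configuration} is an arrangement $w=(w_1,\dots,w_\ell)$ of the particles in which those of each species appear in a fixed order. Let $\mathcal V$ be the space with the configurations as a basis, and let $w^{(k)}$ be $w$ with $w_k$ and $w_{k+1}$ exchanged. We define
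\begin{equation}\label{eq:H}
\hat H\ket{w}=\sum_{k:\ s(w_k)<s(w_{k+1})}\Big(\ket{w^{(k)}}+(y_{w_{k+1}}-x_{w_k})\ket{w}\Big).
\end{equation}
For $r=2$ the two species are fermions and holes, and (\ref{eq:H}) contains (\ref{eq:tV}) up to a constant. For $x_p=1$ and $y_p=0$, it generates the multi-species totally asymmetric simple exclusion process (TASEP) on a segment. If in addition all species are distinct, this is the oriented swap process \cite{AHR}.

In this paper we obtain $\chi_E(\hat H)$ for all $r$, all $a_j$, all parameters and all $E$. Equation (\ref{eq:free}) is the case $r=2$, $x_p=y_p=0$.

The closest earlier work concerns the integrability of these models. Cantini \cite{Cantini} showed that the multi-species TASEP with species-dependent rates $x_\alpha-y_\beta$ is Yang--Baxter integrable, and studied its stationary state on a ring. For $r=2$, the determinantal solutions of the TASEP \cite{Schutz,RS,DW} and their description by Grothendieck polynomials \cite{IMS} already relate the model to free fermions. Our similarity transformation is an operator-valued version of those determinants, built from ordered products in the manner of Fomin and Kirillov \cite{FK}. The idea of identifying commuting transfer matrices with a cohomology ring is also known; see, for example, Ref.~\cite{GK}. To our knowledge, the Jordan form of (\ref{eq:H}) has not been determined before. We treat open, totally asymmetric chains only, and we do not give the Jordan chains in closed form.

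Section \ref{sec:main} states and proves the general formula, and identifies the parameters at which $\hat H$ is diagonalizable. Section \ref{sec:proc} evaluates the formula for the chain (\ref{eq:tV}), for a Liouvillian with incoherent hopping, and for the oriented swap process. A product formula used in the proof is derived in the Appendix.

\section{Main Theorems}\label{sec:main}

In this section we prove Theorem \ref{thm:main}, which gives the Jordan form, and then Theorem \ref{thm:diag}, which locates the exceptional points. We begin with the objects that label the blocks.

\begin{dfn}
Let $\lambda$ be a finite set of positive integers. Put an opening bracket at each element of $\lambda$ and a closing bracket at every other positive integer, and match the brackets in the usual way. The matched pairs $\gamma=(i,i')$, with $i\in\lambda$, are the \emph{arcs} of $\lambda$. The arc \emph{covers} an integer $f$ if $i\leq f<i'$. We set
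\begin{equation}\label{eq:Pi}
\Pi(\lambda)=\prod_\gamma\frac{[u_\gamma]}{[v_\gamma]},\qquad u_\gamma=\big|\{1,\dots,i'\}\setminus\lambda\big|,\qquad v_\gamma=\frac{i'-i+1}{2}.
\end{equation}
\end{dfn}

For example, $\Pi(\emptyset)=1$, $\Pi(\{i\})=[i]$ and $\Pi(\{f-b+1,\dots,f\})=\qb fb$.

For $1\leq j\leq r-1$, let $\mathsf P_j$ be the list consisting of the $x_p$ with $s(p)\leq j$ and the $y_p$ with $2\leq s(p)\leq j+1$. The last list $\mathsf P_{r-1}$ consists of the parameters that occur in $\hat H$. We call its distinct values \emph{colors}. Let $f_j(c)$ be the number of entries of $\mathsf P_j$ equal to the color $c$.

\begin{dfn}
An \emph{admissible diagram} $D$ consists of a set $\lambda_c$ for each color $c$, and a label in $\{1,\dots,r-1\}$ on each arc of each $\lambda_c$, such that
\begin{enumerate}
\item exactly $a_{j+1}$ arcs, counted over all colors, have label $j$;
\item every arc of $\lambda_c$ with label $j$ covers $f_j(c)$.
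\end{enumerate}
Its energy is $E(D)=\sum_{s(p)\geq2}y_p-\sum_cc\,|\lambda_c|$.
\end{dfn}

\begin{thm}\label{thm:main}
For all complex parameters $x_p,y_p$ and every $E\in\C$,
\begin{equation}\label{eq:main}
\chi_E(\hat H)=\sum_{D:\ E(D)=E}\ \prod_c\Pi(\lambda_c),
\end{equation}
where $D$ runs over the admissible diagrams. Each term is a sum of $q$-numbers $[d]$ with nonnegative integer coefficients.
\end{thm}

The proof has two parts. Lemmas \ref{lem:comm} and \ref{lem:ring} turn $\hat H$ into a multiplication operator in a commutative ring. The local factors of this ring are cohomology rings of towers of Grassmann bundles. Lemma \ref{lem:tower} finds the Jordan form on such a tower from known facts about Schubert varieties, collected in Lemma \ref{lem:IC}.

For $1\leq k<\ell$, define
\begin{equation}
\hat\sigma_k\ket w=\begin{cases}\ket{w^{(k)}}+y_{w_{k+1}}\ket w&\text{if }s(w_k)<s(w_{k+1}),\\ x_{w_k}\ket w&\text{otherwise},\end{cases}
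\end{equation}
and put $\hat\sigma_\ell\ket w=x_{w_\ell}\ket w$. Then
\begin{equation}\label{eq:Hsigma}
\hat H=\sum_{k=1}^\ell\hat\sigma_k-\sum_px_p.
\end{equation}
We also set $\hat Q_k(z)=(z-\hat\sigma_1)\cdots(z-\hat\sigma_k)$ and $\hat Q_0=1$.

\begin{lem}\label{lem:comm}
For $k<\ell$, the operators $\hat Q_k(z)$ and $\hat Q_k(z')$ commute.
\end{lem}

\begin{proof}
The operators $\hat\sigma_k$ and $\hat\sigma_{k'}$ commute if $|k-k'|\geq2$. We first show that
\begin{equation}\label{eq:local}
[\hat\sigma_k+\hat\sigma_{k+1},\ \hat\sigma_k\hat\sigma_{k+1}]=0\qquad(k+1<\ell).
\end{equation}
Among the particles on the sites $k,k+1,k+2$, let $p$ be the leftmost one of the highest species. Write $x=x_p$ and $y=y_p$. For a state $v$ of the other two particles, let $v_i$ be the state with $p$ inserted in the $i$-th position. We use $v_i$ only when the particles to the left of $p$ are of lower species. Let $\tau$ be the two-site operator $\hat\sigma$ acting on $v$. Then
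\begin{equation*}
\begin{aligned}
\hat\sigma_kv_1&=xv_1,&\hat\sigma_kv_2&=yv_2+v_1,&\hat\sigma_kv_3&=(\tau v)_3,\\
\hat\sigma_{k+1}v_1&=(\tau v)_1,&\hat\sigma_{k+1}v_2&=xv_2,&\hat\sigma_{k+1}v_3&=yv_3+v_2.
\end{aligned}
\end{equation*}
Hence the sum and the product in (\ref{eq:local}) are represented by
\begin{equation*}
A=\begin{pmatrix}x+\tau&1&0\\0&x+y&1\\0&0&y+\tau\end{pmatrix},\qquad
B=\begin{pmatrix}x\tau&x&1\\0&xy&y\\0&0&y\tau\end{pmatrix}.
\end{equation*}
Multiplying out gives $(x+y+\tau-A)B=xy\tau$ times the unit matrix. If $x,y,\tau$ are regarded as indeterminates, $B$ is therefore a rational function of $A$. So $[A,B]=0$ identically, which proves (\ref{eq:local}).

The lemma is clear for $k\leq1$. For $k\geq2$, put $\beta=z-\hat\sigma_{k-1}$ and $\delta=z-\hat\sigma_k$, and define $\beta',\delta'$ with $z'$ in place of $z$. Since $\delta$ commutes with $\hat Q_{k-2}(z')$, for generic $z,z'$ we have
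\begin{equation*}
\hat Q_k(z)\hat Q_k(z')=\hat Q_{k-1}(z)\hat Q_{k-1}(z')\cdot(\beta\beta')^{-1}\cdot(\beta\delta)(\beta'\delta').
\end{equation*}
The first factor is symmetric in $z,z'$ by induction, the second is obviously symmetric, and the third is symmetric by (\ref{eq:local}).
\end{proof}

\begin{rem}
Relations of the type (\ref{eq:local}), and their use in producing commuting families, appear in Refs.~\cite{FG,CFRV}. We have checked the relation directly because here particles of the same species may carry different parameters.
\end{rem}

\begin{rem}\label{rem:gauge}
The exchange of $p$ and $p'$ in (\ref{eq:H}) may be given any amplitude $g_{pp'}\neq0$ without changing the Jordan form. To see this, rescale $\ket w$ by the product of $g_{pp'}$ over the pairs with $s(p)<s(p')$ in which $p'$ stands to the left of $p$. Theorem \ref{thm:main} thus covers the Markov generators with positive rates $x_p-y_{p'}$. For $r=2$ it also covers site-dependent hopping, since a given fermion passes a given hole at a fixed bond.
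\end{rem}

Let $S_0=1$. For $1\leq j\leq r-1$, let $S_j(z)$ and $T_j(z)$ be monic polynomials of degrees $a_1+\dots+a_j$ and $a_{j+1}$ with indeterminate coefficients. Let $R$ be the commutative $\C$-algebra generated by these coefficients, subject to
\begin{equation}\label{eq:ring}
S_j(z)T_j(z)=S_{j-1}(z)\prod_{s(p)=j}(z-x_p)\prod_{s(p)=j+1}(z-y_p),\qquad1\leq j\leq r-1.
\end{equation}
Let $\zeta\in R$ be the sum of the roots of $S_{r-1}$, that is, minus its subleading coefficient.

\begin{lem}\label{lem:ring}
There is a linear isomorphism $\mathcal V\to R$ that carries $\hat Q_\ell(z)$ to multiplication by $S_{r-1}(z)\prod_{s(p)=r}(z-x_p)$. It carries $\hat H$ to multiplication by $\zeta-\sum_{s(p)<r}x_p$.
\end{lem}

\begin{proof}
The second statement follows from the first by comparing subleading coefficients and using (\ref{eq:Hsigma}). We prove the first by induction on $r$, starting from the trivial case $r=1$, where $R=\C$.

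Let $p_1,\dots,p_n$ be the particles of species $r$ from left to right, and put $m=\ell-n$. Primes will refer to the chain formed by the other $m$ particles. By induction we identify $\mathcal V'$ with $R'$, so that $\hat Q'_m(z)$ is multiplication by a monic polynomial over $R'$. Set
\begin{equation*}
Y_k(z)=\prod_{i=1}^k(z-y_{p_i}),\qquad P(z)=Y_n(z)\hat Q'_m(z).
\end{equation*}
Then $R$ is obtained from $R'$ by adjoining a factorization $P=S_{r-1}T_{r-1}$.

\emph{Step 1: a model for $R$.} Let $J$ be the ideal of $R'[z_1,\dots,z_m]$ generated by $P(z_1),\dots,P(z_m)$. Let $\mathcal A$ be the antisymmetric part of the quotient by $J$, and let $\Alt$ denote antisymmetrization in the $z_i$. The elements $\Alt(z_1^{e_1}\cdots z_m^{e_m})$ with $0\leq e_1<\dots<e_m<\ell$ form an $R'$-basis of $\mathcal A$.

As a module over $R$, with $S_{r-1}(z)$ acting as $\prod_i(z-z_i)$, the space $\mathcal A$ is free of rank one \cite{LT}. Indeed, it is generated over the symmetric polynomials by the Vandermonde determinant $\Delta$. The remainder of $P(z)$ on division by $\prod_i(z-z_i)$ vanishes modulo $J$ at each $z_i$, so its coefficients annihilate $\Delta$ by Cramer's rule. This gives a surjection $R\to\mathcal A$. It is bijective because both sides are free of rank $\binom\ell m$ over $R'$.

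\emph{Step 2: the isomorphism.} A configuration of the full chain is a pair $(w,\boldsymbol k)$. Here $w$ is a configuration of the primed chain, $k_i$ is the number of particles of species $r$ to the left of $w_i$, and $0\leq k_1\leq\dots\leq k_m\leq n$. Define a linear map $F:\mathcal V\to\mathcal V'[z_1,\dots,z_m]$ by
\begin{equation}\label{eq:F}
F\ket{w,\boldsymbol k}=\prod_{i=1}^mY_{k_i}(z_i)\cdot\hat Q'_{m-1}(z_m)\hat Q'_{m-2}(z_{m-1})\cdots\hat Q'_0(z_1)\ket w,
\end{equation}
and let $\Psi=\Alt\circ F$ modulo $J$. The right-hand side of (\ref{eq:F}) has degree less than $\ell$ in each variable. It equals $\prod_iz_i^{k_i+i-1}\ket w$ plus terms of lower total degree. Hence $\Psi:\mathcal V\to\mathcal A$ is unitriangular, and so bijective.

\emph{Step 3: intertwining.} Let $\hat\rho_i$ act on $\ket{w,\boldsymbol k}$ as $\hat\sigma_{i+k_i}$. Thus $\hat\rho_i$ is the local operator at the site of the $i$-th particle of species less than $r$. Put $k_{m+1}=n$, and consider
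\begin{equation*}
G_i=z_iF\ket{w,\boldsymbol k}-F\hat\rho_i\ket{w,\boldsymbol k}.
\end{equation*}

If $k_i<k_{i+1}$, the right neighbor of $w_i$ is $p_{k_i+1}$. Then $G_i=0$, because $zY_k=Y_{k+1}+y_{p_{k+1}}Y_k$.

If $k_i=k_{i+1}$, then $\hat\rho_i$ acts as $\hat\sigma'_i$ on $w$. So $G_i$ is (\ref{eq:F}) with $(z_i-\hat\sigma'_i)\ket w$ in place of $\ket w$. The new factor commutes with $\hat Q'_0,\dots,\hat Q'_{i-2}$, and it turns $\hat Q'_{i-1}(z_i)$ into $\hat Q'_i(z_i)$. There are two cases.
\begin{itemize}
\item For $i<m$, the variables $z_i,z_{i+1}$ enter $G_i$ only through $Y_{k_i}(z_i)Y_{k_i}(z_{i+1})$ and $\hat Q'_i(z_{i+1})\hat Q'_i(z_i)$. By Lemma \ref{lem:comm}, $G_i$ is symmetric in these two variables.
\item For $i=m$, the leftmost factor of $G_m$ is $Y_n(z_m)\hat Q'_m(z_m)=P(z_m)$, so $G_m\in J$.
\end{itemize}
In every case $\Alt(gG_i)\in J$ for any scalar polynomial $g$ in $z,z_1,\dots,z_{i-1}$. Applying this for $i=m,m-1,\dots,1$ in turn gives
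\begin{equation}\label{eq:intertwine}
\prod_{i=1}^m(z-z_i)\,\Psi=\Psi\,(z-\hat\rho_1)\cdots(z-\hat\rho_m).
\end{equation}

\emph{Step 4: comparison with $\hat Q_\ell$.} Apply the factors of $\hat Q_\ell(z)$ to a configuration, beginning with the rightmost. When $z-\hat\sigma_k$ acts, the sites $1,\dots,k$ still hold their original particles. If site $k$ holds a particle $p$ of species $r$, the factor is the scalar $z-x_p$. If it holds $w_i$, the factor is $z-\hat\rho_i$. Therefore
\begin{equation*}
\hat Q_\ell(z)=\prod_{s(p)=r}(z-x_p)\cdot(z-\hat\rho_1)\cdots(z-\hat\rho_m).
\end{equation*}
Together with (\ref{eq:intertwine}) and Step 1, this completes the induction.
\end{proof}

Next we recall the geometry that we need. Let $e_1,\dots,e_f$ be the standard basis of $\C^f$, and let $\mathsf B$ be the group of invertible upper triangular matrices. For a $b$-element set $\lambda\subset\{1,\dots,f\}$, let $e_\lambda\in\Gr(b,f)$ be the corresponding coordinate subspace. The Schubert variety $X_\lambda$ is the closure of its $\mathsf B$-orbit, and has dimension
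\begin{equation}\label{eq:dim}
d_\lambda=\sum_{i\in\lambda}i-\frac{b(b+1)}2.
\end{equation}
Let $\IC_\lambda$ be its intersection complex, normalized to be the constant sheaf $\C$ in degree $0$ on the orbit. The stalks of $\IC_\lambda$ and its cohomology $\IH^*(X_\lambda)$ lie in even degrees. Write $P_{\mu\lambda}$ for the total dimension of the stalk at $e_\mu$, with $P_{\mu\lambda}=0$ if $\mu\not\subset\{1,\dots,f\}$. Let $\eta$ denote the Pl\"ucker hyperplane class, as well as its pullbacks.

\begin{lem}\label{lem:IC}
\begin{enumerate}
\item If $X$ is a smooth projective variety with a $\mathsf B$-action and $\pi:X\to\Gr(b,f)$ is equivariant, then $\mathrm R\pi_*\C\cong\bigoplus_\lambda\IC_\lambda\otimes M_\lambda$ for some finite-dimensional graded vector spaces $M_\lambda$.
\item The map $\eta^k:\IH^{d_\lambda-k}(X_\lambda)\to\IH^{d_\lambda+k}(X_\lambda)$ is bijective for all $k\geq0$.
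\item Let $\mu$ run over the $2^b$ sets obtained by choosing one endpoint of each arc of $\lambda$, and let $t(\mu)$ be the number of right endpoints chosen. Then $\sum_\mu(-1)^{t(\mu)}P_{\mu\kappa}=\delta_{\lambda,\kappa}$.
\item $\sum_i\dim\IH^i(X_\lambda)\,q^{i-d_\lambda}=\Pi(\lambda)$.
\end{enumerate}
\end{lem}

Parts 1 and 2 are the decomposition theorem and the hard Lefschetz theorem \cite{BBD}. Part 3 is the inversion formula for the Kazhdan--Lusztig polynomials of Grassmannians \cite{LS}, evaluated at $1$. It is given in terms of arcs in Section 5 of Ref.~\cite{BS}; see also Refs.~\cite{FKK,Brenti}. Part 4 follows from Zelevinsky's small resolutions \cite{Zel}, as we explain in the Appendix.

Given integers $0\leq f_1\leq\dots\leq f_{r-1}=f$ and $\alpha_j\geq0$ with $\alpha_1+\dots+\alpha_j\leq f_j$, let $F_j=\langle e_1,\dots,e_{f_j}\rangle$ and
\begin{equation}\label{eq:tower}
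X=\{0=A_0\subset A_1\subset\dots\subset A_{r-1}:\ A_j\subset F_j,\ \dim A_j/A_{j-1}=\alpha_j\}.
\end{equation}
This is a tower of Grassmann bundles, since $A_j/A_{j-1}$ is an arbitrary $\alpha_j$-dimensional subspace of $F_j/A_{j-1}$. Let $\pi:X\to\Gr(b,f)$ send a point to $A_{r-1}$, where $b=\sum_j\alpha_j$.

\begin{lem}\label{lem:tower}
Multiplication by $\eta$ on $H^*(X)$ has Jordan character $\sum_\lambda N_\lambda\Pi(\lambda)$. Here $N_\lambda$ counts the labelings of the arcs of $\lambda$ in which each label $j$ is used $\alpha_j$ times, and only on arcs covering $f_j$.
\end{lem}

\begin{proof}
By part 1 of Lemma \ref{lem:IC}, we have $H^*(X)\cong\bigoplus_\lambda\IH^*(X_\lambda)\otimes M_\lambda$. This isomorphism commutes with $\eta$, because $\eta$ comes from the Grassmannian. By parts 2 and 4, the Jordan character of $\eta$ on $\IH^*(X_\lambda)$ is $\Pi(\lambda)$. It remains to show that $\dim M_\lambda=N_\lambda$.

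Since $X$ has no odd cohomology and $\IH^0(X_\lambda)\neq0$, each $M_\lambda$ lies in even degrees. Taking stalks, we find that the fiber $\pi^{-1}(e_\mu)$ has Euler characteristic
\begin{equation}\label{eq:euler}
\phi(\mu)=\sum_\kappa P_{\mu\kappa}\dim M_\kappa.
\end{equation}
This is also the number of points of the fiber fixed by the diagonal torus, that is, the number of chains of coordinate subspaces in it. For such a chain, label each $i\in\mu$ by the first $j$ with $e_i\in A_j$. Thus $\phi(\mu)$ counts the labelings of $\mu$ in which $j$ is used $\alpha_j$ times, and only on elements $i\leq f_j$. This count is zero if $\mu\not\subset\{1,\dots,f\}$.

We now invert (\ref{eq:euler}) by part 3. Each $\mu$ in that sum has one element on each arc of $\lambda$, so a labeling of $\mu$ is a labeling of these arcs. Hence
\begin{equation*}
\dim M_\lambda=\sum_\mu(-1)^{t(\mu)}\phi(\mu)=\sum_g\prod_{\gamma=(i,i')}\Big(\mathbf 1[i\leq f_{g(\gamma)}]-\mathbf 1[i'\leq f_{g(\gamma)}]\Big),
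\end{equation*}
where $g$ runs over the labelings of the arcs that use each $j$ exactly $\alpha_j$ times. A factor equals $1$ if $\gamma$ covers $f_{g(\gamma)}$, and $0$ otherwise. So the sum is $N_\lambda$.
\end{proof}

We can now prove the main theorem from Lemmas \ref{lem:ring} and \ref{lem:tower}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The finite-dimensional algebra $R$ is a product of local algebras, one for each solution of (\ref{eq:ring}) over $\C$. Such a solution is specified by the multiplicities $\alpha_j(c)$ of the colors as roots of $T_j$. The possible multiplicities are those satisfying
\begin{equation}\label{eq:alpha}
\sum_c\alpha_j(c)=a_{j+1},\qquad\alpha_1(c)+\dots+\alpha_j(c)\leq f_j(c).
\end{equation}

Fix one solution. Over any finite-dimensional local $\C$-algebra, Hensel's lemma factors a monic polynomial uniquely according to the distinct roots of its reduction. We may therefore write $S_j=\prod_cS_{j,c}$ and $T_j=\prod_cT_{j,c}$, where the factors are monic and reduce to powers of $z-c$. By uniqueness, (\ref{eq:ring}) is equivalent to
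\begin{equation}\label{eq:split}
S_{j,c}\,T_{j,c}=S_{j-1,c}\,(z-c)^{f_j(c)-f_{j-1}(c)}\qquad\text{for all $j$ and $c$},
\end{equation}
with $f_0(c)=0$. Different colors are no longer coupled, so the local algebra is a tensor product over the colors.

After the substitution $z\to z+c$, the relations (\ref{eq:split}) are the standard presentation of the cohomology of the tower (\ref{eq:tower}) with data $f_j(c),\alpha_j(c)$; see Section 14.6 of Ref.~\cite{Fulton}. We denote this tower by $X_c$. The roots of $S_{j,c}$ and $T_{j,c}$ become the Chern roots of $F_j/A_j$ and $A_j/A_{j-1}$. The first Chern class of $F_{r-1}/A_{r-1}$ is the class $\eta_c$ pulled back from the Grassmannian. Thus, with $b(c)=\sum_j\alpha_j(c)$,
\begin{equation*}
\zeta=\sum_c\Big(c\,\big(f_{r-1}(c)-b(c)\big)+\eta_c\Big)\quad\text{in}\quad\bigotimes_cH^*(X_c).
\end{equation*}
The sum $\sum_cc\,f_{r-1}(c)$ is the sum of the entries of $\mathsf P_{r-1}$. By Lemma \ref{lem:ring}, $\hat H$ therefore acts on this local factor as
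\begin{equation}\label{eq:localH}
\sum_{s(p)\geq2}y_p-\sum_cc\,b(c)+\sum_c\eta_c.
\end{equation}

By Lemma \ref{lem:tower} and (\ref{eq:CG}), the local factor contributes $\prod_c\Pi(\lambda_c)$ at the eigenvalue $E(D)$ for each admissible diagram $D$ having $\alpha_j(c)$ arcs of color $c$ and label $j$. Conversely, these numbers satisfy (\ref{eq:alpha}) for every admissible diagram, because the arcs of color $c$ with labels at most $j$ have distinct left endpoints at most $f_j(c)$. Summing over the solutions of (\ref{eq:alpha}) gives (\ref{eq:main}). Each term is the Jordan character of an operator on $\bigotimes_c\IH^*(X_{\lambda_c})$, which proves the last assertion.
\end{proof}

Many configurations can have the same energy without producing a nontrivial block. The next theorem shows that only coincidences between individual parameters matter.

\begin{thm}\label{thm:diag}
The operator $\hat H$ is diagonalizable if and only if the entries of $\mathsf P_{r-1}$ are pairwise distinct.
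\end{thm}

\begin{proof}
If the entries are distinct, then $f_j(c)\leq1$ for all $j$ and $c$. Every $\lambda_c$ is then $\emptyset$ or $\{1\}$, so all terms of (\ref{eq:main}) equal $[1]$.

For the converse, identify the basis vectors of color $c$ with the entries equal to $c$, in the order in which they join the lists. A torus-fixed point of one of the products $\prod_cX_c$ is a sequence of choices: at step $j$ we choose $a_{j+1}$ entries of $\mathsf P_j$ not chosen before. After this step, $a_1+\dots+a_j\geq1$ entries of $\mathsf P_j$ remain.

Suppose that $c$ is repeated, and let $j$ be the first index with $f_j(c)\geq2$. Before step $j$, avoid $c$. At step $j$, choose at least one copy of $c$ and leave at least one. At each later step, choose the newly added $y_p$. Interchanging a chosen and an unchosen copy of $c$ at step $j$ gives a second point of the same $X_c$, with a different image under $\pi$. So $\pi$ is not constant on the connected projective variety $X_c$, and $\eta_c\neq0$. The nilpotent part of (\ref{eq:localH}) is then nonzero.
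\end{proof}

\section{Procedure to obtain the Jordan canonical form}\label{sec:proc}

To use Theorem \ref{thm:main}, one counts the multiplicities $f_j(c)$, lists the admissible diagrams, and expands the products (\ref{eq:Pi}) in $q$-numbers. We carry this out in three cases. The first is the interacting chain (\ref{eq:tV}).

\begin{cor}\label{cor:tV}
Let $1\leq m\leq\ell-1$. Let $f(c)$ be the multiplicity of $c$ in the list consisting of $h_L$, $h_R$, $m-1$ copies of $V$, and $\ell-m-1$ copies of $0$. In the sector of $m$ particles,
\begin{equation}
\chi_E(\hat K)=\sum_{(m_c)}\ \prod_c\qb{f(c)}{m_c},
\end{equation}
where the sum is over the integers $0\leq m_c\leq f(c)$ with $\sum_cm_c=m$ and $\sum_cc\,m_c=E$.
\end{cor}

\begin{proof}
Take the fermions as species $1$ and the holes as species $2$. Put $x=h_R$ for the rightmost fermion and $x=V$ for the others. Put $y=h_L$ for the leftmost hole and $y=0$ for the others. The leftmost hole follows a fermion exactly when site $1$ is occupied. Summing $\hat\sigma_k$ over the occupied sites therefore gives $\hat K$, so that $\hat K=\hat H+\sum_{s(p)=1}x_p$.

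There is only one label, and all arcs of color $c$ must cover $f(c)$. They are thus nested, and $\lambda_c=\{m_c+1,\dots,f(c)\}$ for some $m_c$. Then $\Pi(\lambda_c)=\qb{f(c)}{m_c}$, and the claim follows from Theorem \ref{thm:main}.
\end{proof}

Setting $V=h_L=h_R=0$ recovers (\ref{eq:free}). For $V\neq0$ and $h_L=h_R=0$ we obtain
\begin{equation}
\chi_{jV}(\hat K)=\qb{m-1}{j}\qb{\ell-m+1}{m-j}.
\end{equation}
For instance, when $\ell=6$ and $m=3$, the free blocks of sizes $10,6,4$ are replaced by one block of size $4$ at $E=0$, blocks of sizes $6,4,2$ at $E=V$, and one block of size $4$ at $E=2V$. The generator of the TASEP is $\hat K-m$ with $V=h_R=1$ and $h_L=0$. Its Jordan character at the eigenvalue $-k$ is $\qb mk\qb{\ell-m}k$.

The second case is a Liouvillian with incoherent one-way hopping, of the kind studied in connection with the Liouvillian skin effect \cite{Haga}. With $\hat L_k=\hat b_{k+1}^\dagger\hat b_k$, let
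\begin{equation}\label{eq:Liou}
\mathcal L[\rho]=-\mathrm iU\sum_{k=1}^{\ell-1}[\hat n_k\hat n_{k+1},\rho]+\sum_{k=1}^{\ell-1}\Big(\hat L_k\rho\hat L_k^\dagger-\tfrac12\{\hat L_k^\dagger\hat L_k,\rho\}\Big).
\end{equation}
This Liouvillian is not quadratic, even at $U=0$. For a basis element $\ket\nu\bra{\nu'}$ built from Fock states, put $\epsilon_k=\nu_k-\nu'_k$. A \emph{segment} is a maximal interval of sites on which $\epsilon_k=0$.

\begin{cor}
The sequence $\epsilon$ and the particle number $m_I$ of each segment $I$ are conserved by $\mathcal L$. In each sector, $\mathcal L=\kappa+\sum_I\hat K_I$. Here $\hat K_I$ is (\ref{eq:tV}) on $I=\{i,\dots,i'\}$, with $V=1$ and
\begin{equation*}
h_L=\begin{cases}0&i=1,\\ \frac12-\mathrm iU\epsilon_{i-1}&i>1,\end{cases}\qquad
h_R=\begin{cases}1&i'=\ell,\\ \frac12-\mathrm iU\epsilon_{i'+1}&i'<\ell.\end{cases}
\end{equation*}
The constant is
\begin{equation*}
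\kappa=-\sum_Im_I-\tfrac12\big|\{k<\ell:\ 0\neq\epsilon_k\neq\epsilon_{k+1}\}\big|-\mathrm iU\sum_{k:\ \epsilon_k=\epsilon_{k+1}}\epsilon_k.
\end{equation*}
The full Jordan form of $\mathcal L$ therefore follows from Corollary \ref{cor:tV} and (\ref{eq:CG}). Empty and full segments contribute scalars.
\end{cor}

\begin{proof}
A jump across a bond requires the pattern $10$ in both $\nu$ and $\nu'$, so jumps occur only inside segments. The bonds inside $I$ contribute
\begin{equation*}
\hat{\mathcal M}-\sum_{k=i}^{i'-1}\hat n_k(1-\hat n_{k+1})=\hat{\mathcal M}+\sum_{k=i}^{i'-1}\hat n_k\hat n_{k+1}+\hat n_{i'}-m_I.
\end{equation*}
The bond to the left of $I$, if present, contributes $-\frac12(1-\hat n_i)-\mathrm iU\epsilon_{i-1}\hat n_i$. The bond to the right contributes $-(\frac12+\mathrm iU\epsilon_{i'+1})\hat n_{i'}$. A bond with $\epsilon_k,\epsilon_{k+1}\neq0$ contributes $-\mathrm iU\epsilon_k$ if the two signs agree, and $-\frac12$ otherwise. Adding these terms gives the result.
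\end{proof}

The third case is the oriented swap process, for which $r=\ell$, $a_j=1$, $x_p=1$ and $y_p=0$. There are two colors, with $f_j(0)=f_j(1)=j$. An admissible diagram is a pair $(\lambda_1,\lambda_0)$ whose arcs are labeled bijectively by $1,\dots,\ell-1$, each arc covering its own label. Its energy is $-|\lambda_1|$.

\begin{cor}\label{cor:osp}
For the oriented swap process and $0\leq k\leq\ell-1$, the largest Jordan blocks with eigenvalue $-k$ have size $k(\ell-1-k)+1$, and there are exactly $\binom{\ell-1}k$ of them. The slowest decaying modes have
\begin{equation}\label{eq:gap}
\chi_{-1}(\hat H)=\sum_{i=1}^{\ell-1}[i]\Big([\ell-i]+\sum_{j=i+2}^{\ell-1}2^{\,j-i-2}\,[\ell-j]\Big).
\end{equation}
\end{cor}

\begin{proof}
By part 4 of Lemma \ref{lem:IC}, the term $\Pi(\lambda_1)\Pi(\lambda_0)$ has a single largest block, of size $d_{\lambda_1}+d_{\lambda_0}+1$. The left endpoint of each arc is at most its label. Hence (\ref{eq:dim}) gives
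\begin{equation*}
d_{\lambda_1}+d_{\lambda_0}\leq\binom\ell2-\binom{k+1}2-\binom{\ell-k}2=k(\ell-1-k).
\end{equation*}
Equality holds exactly when every label equals the left endpoint of its arc. Then $\lambda_1$ and $\lambda_0$ partition $\{1,\dots,\ell-1\}$, and each such partition gives one admissible diagram. This proves the first statement.

For $k=1$ we have $\lambda_1=\{i\}$, with label $i$ and $\Pi(\lambda_1)=[i]$. The other set is $\lambda_0=\{1,\dots,\ell-1\}\setminus\{j\}$ for some $j$, with $\Pi(\lambda_0)=[\ell-j]$. Since labels are at least as large as left endpoints, there is no labeling if $j<i$, and there is one if $j=i$.

Let $j>i$. The arcs starting to the right of $j$ must carry their own left endpoints as labels. The arc $(j-1,j)$ must carry $j-1$, which excludes $j=i+1$. The arcs starting at $1,\dots,j-2$ all end beyond $\ell-1$, and they share the labels $\{1,\dots,j-2,j\}\setminus\{i\}$. Assign these labels from right to left. There are two choices at each of the left endpoints $j-2,\dots,i+1$, and one at each of the rest. This gives $2^{j-i-2}$ labelings, and (\ref{eq:gap}) follows.
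\end{proof}

Thus the transition probabilities of the process contain $t^{k(\ell-1-k)}e^{-kt}$, and no higher power of $t$ accompanies $e^{-kt}$.

Let us work out $\ell=5$. Equation (\ref{eq:gap}) gives $\chi_{-1}$, and interchanging the two colors shows that $\chi_{-3}=\chi_{-1}$. For $k=2$, the diagrams of one color with labels $i<j$ contribute $[i][j-1]$ in total. When $j=i+1$, this is the sum $\qb{i+1}2+\qb i2$ of two diagrams. Summing over the ways to split the four labels gives $\chi_{-2}=2[3]^2+4[2]^2[3]$. The result is shown in Table \ref{tab:osp}. The multiplicities $1,26,66,26,1$ are the Eulerian numbers, as the diagonal of $\hat H$ requires. Blocks of even and odd size occur at the same eigenvalue, which never happens in (\ref{eq:free}).

\begin{table}[h]
\centering
\caption{Jordan characters of the oriented swap process for $\ell=5$.}\label{tab:osp}
\begin{tabular}{c|ccc}
\hline
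$E$&$0,\ -4$&$-1,\ -3$&$-2$\\ \hline
$\chi_E(\hat H)$&$[1]$&$4[4]+4[2]+2[1]$&$6[5]+10[3]+6[1]$\\ \hline
\end{tabular}
\end{table}

\section*{Appendix: Proof of part 4 of Lemma \ref{lem:IC}}

The product (\ref{eq:Pi}) is known from the theory of Dyck tilings \cite{Kim}. We derive the statement that we need from small resolutions.

Write $\mathsf o$ for an opening bracket and $\mathsf c$ for a closing bracket. Cut the bracket word of $\lambda$ after its last arc, and prepend one $\mathsf o$ for each unmatched $\mathsf c$. The word is now balanced, say with $n$ arcs. The Schubert variety is unchanged up to isomorphism, since prepending letters $\mathsf o$ adds a fixed direct summand to every subspace. If the $u$-th closing bracket was unmatched, its new arc has $v_\gamma=u$. Therefore
\begin{equation}\label{eq:hook}
\Pi(\lambda)=\frac{[n]!}{\prod_\gamma[v_\gamma]},
\end{equation}
where the product runs over all $n$ arcs of the balanced word.

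We use induction on $d_\lambda$. If the word is $\mathsf o^n\mathsf c^n$, then $X_\lambda$ is a point and (\ref{eq:hook}) equals $1$. Otherwise, view the word as a lattice path with $\mathsf o$ as an up step, and choose a highest valley $\mathsf{co}$. Around it the word contains a factor $\mathsf o^b\mathsf c^b\mathsf o^a\mathsf c^a$ with $a,b\geq1$. Let $\lambda'$ be obtained by replacing this factor with $\mathsf o^{a+b}\mathsf c^{a+b}$.

In this situation, Zelevinsky's theorem \cite{Zel} (see also Section 9.1 of Ref.~\cite{BL}) states that $X_\lambda$ has a small resolution which is a fiber bundle over $\Gr(a,a+b)$, whose fiber is a small resolution of $X_{\lambda'}$. The cohomology of a small resolution is the intersection cohomology of the variety. So the left-hand side of part 4 for $\lambda$ is $\qb{a+b}a$ times that for $\lambda'$.

In passing from $\lambda$ to $\lambda'$, the sizes $1,\dots,a$ and $1,\dots,b$ of two adjacent nests of arcs are replaced by $1,\dots,a+b$. All other sizes are unchanged. Hence (\ref{eq:hook}) obeys the same recursion, which completes the proof. \qed

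\end{document}
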